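# Hybrid Photonic Neural Networks: Classical Simulation Throughout Training

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photonic layers followed by classical post-processing are a leading proposal for hybrid quantum neural networks that are both trainable and hard to simulate. Known simulation methods either restrict the post-processing or allow an inverse-polynomial fraction of random interferometers to fail, which says nothing about the circuits that training selects. Here we lower that fraction far enough to cover training. For $n$ single photons in $m=O(n)$ modes, the mean of any fixed, bounded, efficiently computable function of the counts can be estimated classically to error $\epsilon$ in time $\mathrm{poly}(m,1/\epsilon)\,\delta^{-O(1/m)}$, on all but a fraction $\delta$ of interferometers. Polynomial time thus reaches $\delta=m^{-Cm}$ for every fixed $C$. Consequently, a layer with one Haar-random block and $P$ further parameters can, with high probability, be simulated at every parameter value in time $(m/\epsilon)^{O(1+P/m)}$. The algorithm simulates noisy classical light and extrapolates to zero noise.

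**Contents**

I. Introduction
II. Foundations of Photonic HQNNs
III. Theoretical Aspects of De-quantization
IV. Implementation on Classical Hardware
V. Architectures of Photonic HQNNs
VI. Discussion, Challenges, and Perspectives

## I. Introduction

A hybrid quantum neural network (HQNN) places a quantum layer inside a classical learning pipeline. The review of Monbroussou et al. [1] finds that provably trainable layers tend to be classically simulable, in line with Ref. [2], and asks whether any layer can escape this pattern. Among the candidates it discusses are particle-number-preserving photonic circuits and reservoir-style models with fixed quantum dynamics. It also identifies a small parameter count as a main practical benefit of HQNNs.

We show that, for photonic layers containing a random block, a small parameter count excludes a superpolynomial speedup in evaluating the model.

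### A. Why Photonic Layers? Earlier Results and the Remaining Gap

**Hardness of sampling.** Sampling the photon counts of a random interferometer is believed to be classically hard [3], even with a linear number of modes [4]. An HQNN, however, usually applies a classical function, which we call a *head*, to each shot and keeps only the average.

**Structured heads.** Efficient algorithms for every interferometer are known for special heads, such as certain product observables [5] and linear statistics [6]. Ref. [6] leaves nonlinear statistics open.

**General heads at random interferometers.** Refs. [7, 8] analyze these averages through irreducible representations, and Ref. [8] proposes nonlinear number-phase heads as a possible escape from simulation. The closest result to ours is by Dou et al. [9]. For squeezed inputs, they estimate the mean of any head chosen independently of the interferometer, with failure probability $m^{-\kappa}$ for any fixed $\kappa$. They announce analogous results for single photons, and leave open heads that depend on the interferometer.

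**Noisy devices.** Low-degree expansions, going back to Kalai and Kindler [10], have recently given efficient samplers under photon loss [11]. Our layers are noiseless.

**The gap.** Training chooses among exponentially many circuits and heads after the random block has been drawn. A failure probability of $m^{-\kappa}$ cannot rule out that it finds a hard one.

### B. Main Result

Let $f(U)$ be the mean of a head $g$ with values in $[-1,1]$ when $n$ single photons enter an $m$-mode interferometer $U$. Heads are computable in polynomial time, and real arithmetic has unit cost. An algorithm *estimates* a number within $\epsilon$ if it does so with probability at least $2/3$ over its own coins; taking medians amplifies this. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Theorem 1.** Let $m\ge n$, fix a head $g$, and let $W\in U(m)$ be Haar random.

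**(a)** For $\epsilon,\delta\in(0,1/2)$ and $R\ge0$, put
$$K=1+R^2+\log\frac1\epsilon+\frac1m\log\frac1\delta .$$
There is a classical algorithm with running time $\mathrm{poly}(m)\,(2m/n)^{O(K)}$ and the following property. With probability at least $1-\delta$ over $W$, it estimates $f(U)$ within $\epsilon$ for every input $U\in U(m)$ with $\|U-W\|_2\le R$.

**(b)** For fixed $a>0$ and $\alpha\in(0,1)$, a classical algorithm running in time $\mathrm{poly}(m)$ estimates $f(W)$ within $m^{-a}$, with probability at least $1-\exp(-m^{1-\alpha})$ over $W$.

The table compares the guarantees available in polynomial time at inverse-polynomial error.

| Result | Heads | Failing fraction of interferometers |
|---|---|---|
| Refs. [5, 6] | special structure | none |
| Ref. [9], squeezed inputs | any fixed head | $m^{-\kappa}$, fixed $\kappa$ |
| Theorem 1(b), any $m\ge n$ | any fixed bounded head | $\exp(-m^{1-\alpha})$ |
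| Theorem 1(a), $m=O(n)$ | any fixed bounded head | $m^{-Cm}$, fixed $C$ |

The last row permits a union bound over all settings of $O(m)$ continuous parameters. Theorem 2 in Sec. V draws this conclusion for trained networks.

### C. Scope and Structure of This Work

Section II collects notation and known tools. Section III proves that the noiseless layer can be extrapolated from classical ones, Sec. IV completes the proof of Theorem 1, and Sec. V applies it to architectures.

The degree decomposition and its second moments come from Refs. [7–9, 12]. The noise family is Chiribella's [13]. Extrapolation in a noise parameter is borrowed from error mitigation [14], and the conformal map from Barvinok's interpolation method [15]. Surrogates valid on a patch of parameter space were studied for qubits in Ref. [16]. The new step is to bound the extrapolation error at *every* interferometer by its distance from a typical set.

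## II. Foundations of Photonic HQNNs

The letters $C,c$ denote positive absolute constants that may change between occurrences. We write $x^{\underline j}$ and $x^{\overline j}$ for falling and rising factorials, and assume $m\ge2$.

### A. Photonic layer

The $n$-photon space $\mathcal H_n=\mathrm{Sym}^n(\mathbb C^m)$ has dimension $D_n=\binom{m+n-1}{n}$ and Fock basis $|t\rangle=|t_1,\dots,t_m\rangle$. An interferometer acts by $\varphi(U)=U^{\otimes n}|_{\mathcal H_n}$. With $|\psi\rangle=|1^n0^{m-n}\rangle$ and $O=\sum_tg(t)|t\rangle\langle t|$,
$$f(U)=\langle\psi|\varphi(U)^\dagger O\varphi(U)|\psi\rangle,\qquad\|O\|\le1 .$$

### B. Degree decomposition

Under conjugation by $\varphi(U)$, the operators on $\mathcal H_n$ split into inequivalent irreducible spaces $\mathcal W_0,\dots,\mathcal W_n$ [7, 12]. Their dimensions are $d_j=D_j^2-D_{j-1}^2$, with $D_{-1}=0$, and $\mathcal W_0$ is spanned by the identity. Let $P_j$ be the orthogonal projection onto $\mathcal W_j$, and put $O_j=P_jO$. Schur orthogonality gives, for any operator $X$,
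$$\mathbb E_U\big|\mathrm{Tr}[\varphi(U)^\dagger O_j\varphi(U)X]\big|^2=\frac{\|O_j\|_2^2\,\|P_jX\|_2^2}{d_j}.\tag{1}$$

The *symbol* of $X$ is the function $\sigma X(\chi)=\langle\chi^{\otimes n}|X|\chi^{\otimes n}\rangle$ on unit vectors $\chi\in\mathbb C^m$, which carry the uniform probability measure. We use two classical facts [17]. First, $\sigma$ maps $\mathcal W_j$ bijectively onto a space $\mathcal Y_j$ of harmonics that does not depend on $n$. Second, the Berezin transform
$$B_\ell u(\chi)=D_\ell\int|\langle\chi,\chi'\rangle|^{2\ell}u(\chi')\,d\chi'$$
acts on $\mathcal Y_j$ as multiplication by
$$\lambda_{\ell,j}=\frac{\ell^{\underline j}}{(\ell+m)^{\overline j}} .\tag{2}$$

Since $D_n\sigma\sigma^*=B_n$, every $X\in\mathcal W_j$ satisfies $D_n\int|\sigma X|^2=\lambda_{n,j}\|X\|_2^2$.

Let $T_p$ be the partial trace from $n$ photons to $p$ photons. Its adjoint preserves symbols. Comparing the last identity for $n$ and for $p$ photons therefore gives
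$$T_p^*T_p=\frac{D_n}{D_p}\sum_{j=0}^n\frac{\lambda_{p,j}}{\lambda_{n,j}}\,P_j .\tag{3}$$

### C. Analytic and probabilistic tools

Let $\Omega_\eta$ be the set of complex numbers within distance $\eta$ of $[0,1]$, where $0<\eta<1$.

**Conformal map.** Following Ref. [15], put
$$\Phi(w)=-\tfrac\eta4\log(1-\beta w),\qquad\beta=1-e^{-1-4/\eta}.$$
For $|w|\le1$ we have $-\eta/4\le\mathrm{Re}\,\Phi\le1+\eta/4$ and $|\mathrm{Im}\,\Phi|\le\pi\eta/8$. Hence $\Phi$ maps the closed unit disc into $\Omega_\eta$. Its inverse is $\Phi^{-1}(z)=(1-e^{-4z/\eta})/\beta$. In particular $\Phi(0)=0$, and $\omega:=\Phi^{-1}(1)$ lies in $(0,1)$.

**Bernstein's lemma [18].** A polynomial of degree $d$ bounded by $1$ on $[0,1]$ is bounded by $e^{C\sqrt\eta\,d}$ on $\Omega_\eta$, and by $(C|z|)^d$ for $|z|\ge1$.

**Hermite's formula [18].** Let $H$ be analytic on $|w|\le\rho$. Take distinct nodes $w_0,\dots,w_{k-1}$ with $|w_i|\le s<\rho$, and a point $x\in(0,\rho)$. With the Lagrange weights $\gamma_i=\prod_{i'\ne i}(x-w_{i'})/(w_i-w_{i'})$,
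$$\Big|H(x)-\sum_i\gamma_iH(w_i)\Big|\le\frac{\rho}{\rho-x}\Big(\frac{x+s}{\rho-s}\Big)^k\sup_{|w|=\rho}|H| .\tag{4}$$

**Hanson–Wright inequality [19].** For a real symmetric matrix $B$ and a uniform sign vector $\xi$,
$$\Pr[\xi^TB\xi-\mathrm{Tr}B>u]\le2\exp\!\big(-c\min\{u^2/\|B\|_2^2,\ u/\|B\|\}\big).$$
Integrating this tail shows that, when $\|B\|$ is below a small absolute constant,
$$\mathbb E\,e^{\xi^TB\xi}\le C\,e^{\mathrm{Tr}B+C\|B\|_2^2}.\tag{5}$$

**Concentration on $U(m)$ [20].** If $F$ is $1$-Lipschitz for $\|\cdot\|_2$ and $W$ is Haar random, then
$$\Pr[F(W)\ge\mathbb EF+u]\le e^{-mu^2/12}.\tag{6}$$

## III. Theoretical Aspects of De-quantization

We embed the layer in a family of noisy layers indexed by $\ell$. The value $\ell=\infty$ is noiseless, and the integers $\ell\le n$ are classical. We then show that, near a typical interferometer, the output is very close to a bounded analytic function of the noise strength.

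### A. A family of noisy layers

Call $\ell$ *admissible* if it is a nonnegative integer, a real number at least $n$, or $\infty$. Set $\lambda_{\infty,j}=1$ and
$$\Lambda_\ell=\sum_{j=0}^n\lambda_{\ell,j}P_j,\qquad f_\ell(U)=\langle\psi|\varphi(U)^\dagger\Lambda_\ell(O)\varphi(U)|\psi\rangle .$$
Thus $f_\infty=f$, and $0\le\lambda_{\ell,j}\le1$ for admissible $\ell$. The next lemma is Chiribella's identity [13], extended to real $\ell$.

**Lemma 1.** For admissible $\ell$, the map $\Lambda_\ell$ is a unital quantum channel, so $\|\Lambda_\ell(O)\|\le1$. For integers $0\le\ell\le n$,
$$\Lambda_\ell(X)=D_\ell\int\langle\chi^{\otimes\ell}|T_\ell X|\chi^{\otimes\ell}\rangle\,|\chi\rangle\langle\chi|^{\otimes n}\,d\chi .\tag{7}$$

*Proof.* The map $\mathcal R_p=(D_p/D_n)T_p^*T_p$ is completely positive. By (3), it is self-adjoint and fixes the identity, so it is a unital channel. For finite admissible $\ell$, the weights
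$$\pi_p=\binom\ell p\binom{n+m-1}{n-p}\Big/\binom{\ell+n+m-1}{n},\qquad0\le p\le n,$$
are nonnegative. Vandermonde's identity gives
$$\sum_p\pi_p\frac{\lambda_{p,j}}{\lambda_{n,j}}
=\frac{\ell^{\underline j}}{n^{\underline j}}\,\frac{\sum_p\binom{\ell-j}{p-j}\binom{n+m+j-1}{n-p}}{\binom{\ell+n+m-1}{n}}
=\frac{\ell^{\underline j}}{n^{\underline j}}\,\frac{\binom{\ell+n+m-1}{n-j}}{\binom{\ell+n+m-1}{n}}=\lambda_{\ell,j}.$$
The case $j=0$ shows that the weights sum to one. Hence $\Lambda_\ell=\sum_p\pi_p\mathcal R_p$ is a unital channel.

For (7), it suffices to take $X=|\chi'\rangle\langle\chi'|^{\otimes n}$, because these operators span. The trace of the right-hand side against $A\in\mathcal W_j$ is $B_\ell\sigma A(\chi')=\lambda_{\ell,j}\mathrm{Tr}[AX]$, as required. ∎

### B. Typical interferometers

A *hole* of a Fock state $|t\rangle$ is an index $i\le n$ with $t_i=0$. Let $\Pi_r$ project onto the Fock states with at most $r$ holes. Each such state arises from $|\psi\rangle$ by removing $r$ photons and adding $r$ photons, so
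$$\mathrm{rank}\,\Pi_r\le\binom nrD_r\le D_r^2 .$$
Define
$$E_r(U)=\sum_{j>8r}\big\|\Pi_r\varphi(U)^\dagger O_j\varphi(U)\Pi_r\big\|_2 .$$
With $r_0=\lfloor n/10^6\rfloor$ and $0^0=1$, the *typical set* of the head is the closed set
$$\mathcal G=\{U:\ E_r(U)\le8(r/m)^r\text{ for all }0\le r\le r_0\}.$$

**Lemma 2.** The set $\mathcal G$ has Haar measure at least $1/2$.

*Proof.* Let $|t\rangle$ have at most $r$ holes. Then $\sum_i(t_i-1)_+\le r$. The operator $T_j|t\rangle\langle t|$ is diagonal, with entries $\prod_i\binom{t_i}{s_i}/\binom nj$ indexed by $j$-photon patterns $s$. Each numerator is at most $\prod_{t_i\ge2}2^{t_i}\le4^r$, and the entries sum to one. Therefore
$$\|T_j|t\rangle\langle t|\|_2^2\le4^r\Big/\binom nj .$$

The same bound holds for $X=|t'\rangle\langle t|$ when both states have at most $r$ holes. Indeed, let $A_t$ be the coefficient matrix of $|t\rangle$ in $\mathcal H_j\otimes\mathcal H_{n-j}$. Then
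$$\|T_jX\|_2^2=\mathrm{Tr}[A_{t'}^\dagger A_{t'}A_t^\dagger A_t]\le\|A_{t'}A_{t'}^\dagger\|_2\,\|A_tA_t^\dagger\|_2 .$$

By (2), $\lambda_{n,j}/\lambda_{j,j}\le\binom nj$. So (3) with $p=j$ yields $\|P_jX\|_2^2\le4^rD_j/D_n$.

For $j\le n\le m$ we have $D_{j-1}/D_j=j/(m+j-1)\le2/3$, and hence $d_j\ge D_j^2/2$. Put $\mathsf w_j=\|O_j\|_2^2/D_n$, so that $\sum_j\mathsf w_j\le1$. Equation (1) now gives
$$\mathbb E_U\big|\langle t|\varphi(U)^\dagger O_j\varphi(U)|t'\rangle\big|^2\le\frac{2\cdot4^r\,\mathsf w_j}{D_j}.$$

Sum over the at most $D_r^4$ pairs $(t,t')$. Then apply Cauchy–Schwarz in $j$, using $\sum_{8r<j\le n}1/D_j\le2/D_{8r}$. The result is
$$\mathbb E\,E_r\le2\cdot2^rD_r^2/\sqrt{D_{8r}} .$$
For $1\le r\le r_0$, use $D_r\le(2em/r)^r$ and $D_{8r}\ge(m/8r)^{8r}$ to obtain
$$\mathbb E\,E_r\le2\big[2(2e)^28^4(r/m)^2\big]^r\le2\cdot2^{-r}(r/m)^r .$$
The final bound also holds for $r=0$. By Markov's inequality, the $r$-th condition fails with probability at most $2^{-r}/4$. These probabilities sum to at most $1/2$. ∎

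### C. Nearby interferometers

The next lemma says that a change of Hilbert–Schmidt size $R$ creates $O(1+R^2)$ holes with an exponential tail, whatever the values of $n$ and $m$.

**Lemma 3.** There is an absolute constant $\mu\in(0,1]$ such that, for every $V\in U(m)$ with $\|V-I\|_2\le R$ and every $r\ge0$,
$$\|(I-\Pi_r)\varphi(V)\psi\|\le Ce^{CR^2-\mu r}.\tag{8}$$
If $R$ is below a small absolute constant, then also
$$\|(I-\Pi_r)\varphi(V)\psi\|\le C(CR)^{r+1}.\tag{9}$$

*Proof.* Rephase the columns of $V$ so that $V_{ii}\ge0$. This changes $\varphi(V)\psi$ only by a phase and does not increase $\|V-I\|_2$. Put $\Delta=V-I$ and
$$v(\zeta)=\prod_{i=1}^n\Big(a_i^\dagger+\zeta\sum_j\Delta_{ji}a_j^\dagger\Big)|0\rangle ,$$
where $a_j^\dagger$ are the creation operators. Then $v(1)=\varphi(V)\psi$, and the coefficient of $\zeta^q$ lies in the range of $\Pi_q$.

*Norm of $v$.* We have $\|v(\zeta)\|^2=\mathrm{Per}\,G$, where $G$ is the leading $n\times n$ block of $(I+\zeta\Delta)^\dagger(I+\zeta\Delta)$. Write $\zeta=x+iy$. Unitarity gives $\Delta+\Delta^\dagger=-\Delta^\dagger\Delta$, so $0\preceq G\preceq I+J$, where $J$ is the leading block of
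$$iy(\Delta-\Delta^\dagger)+(|\zeta|^2-x)_+\,\Delta^\dagger\Delta .$$
The permanent of an $n\times n$ matrix is a diagonal entry of its $n$-th tensor power in a fixed symmetric vector. It is therefore monotone on positive semidefinite matrices.

Now use Glynn's formula [21] and the inequality $|1+u|\le e^{\mathrm{Re}\,u+|u|^2/2}$. For a uniform sign vector $\xi$,
$$\mathrm{Per}(I+J)=\mathbb E\prod_i\big(1+\xi_i(J\xi)_i\big)\le\mathbb E\,e^{\xi^T(J+J^2/2)\xi}.$$
Applying (5) to the real part of $J+J^2/2$ shows that
$$\|v(\zeta)\|^2\le C\,e^{\mathrm{Tr}J+C\|J\|_2^2}\tag{10}$$
whenever $\|J\|$ is below a small absolute constant. The diagonal of $\Delta$ is real, so $\mathrm{Tr}J\le(|\zeta|^2-x)_+R^2$.

*Proof of (8).* On $\Omega_\eta$ we have $|y|\le\eta$ and $|\zeta|^2-x=|\zeta-\frac12|^2-\frac14\le2\eta$. Since $\|\Delta\|\le2$ and $\|\Delta-\Delta^\dagger\|\le2$,
$$\|J\|\le10\eta,\qquad\|J\|_2\le6\eta R,\qquad\mathrm{Tr}J\le2\eta R^2 .$$
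Fix a small absolute $\eta$. Then (10) gives $\|v\|\le Ce^{CR^2}$ on $\Omega_\eta$.

Expand $v(\Phi(w))=\sum_qv_qw^q$. Cauchy's estimate gives $\|v_q\|\le Ce^{CR^2}$. Because $\Phi(0)=0$, the vector $v_q$ is a combination of the coefficients of $\zeta^0,\dots,\zeta^q$, and so lies in the range of $\Pi_q$. Evaluating at $w=\omega$ proves (8) with $\mu=\min\{1,-\log\omega\}$.

*Proof of (9).* For $R\le1$ and $|\zeta|\le\eta/R$, both $\|J\|_2$ and $\mathrm{Tr}J$ are at most $4\eta$. So $\|v\|\le C$ on this disc, and the coefficient of $\zeta^q$ has norm at most $C(R/\eta)^q$. Sum over $q>r$, with $R\le\eta/2$. ∎

### D. Extrapolation to the noiseless layer

**Proposition 1.** The following hold for every head and its typical set $\mathcal G$.

**(a)** There is an absolute $c_1>0$ with this property. If $k\ge1$ is an integer with $k\log(2m/n)\le c_1n$, there are explicit integers $\ell_0,\dots,\ell_{k-1}\in[0,n]$ and real weights $\gamma_i$, depending only on $n,m,k$, such that $\sum_i|\gamma_i|\le(2m/n)^{Ck}$ and
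$$\Big|f(U)-\sum_i\gamma_if_{\ell_i}(U)\Big|\le C\exp\!\big(C\,\mathrm{dist}(U,\mathcal G)^2-ck\big)\qquad\text{for all }U\in U(m).\tag{11}$$

**(b)** Fix $a>0$ and $\tau\in(0,1)$. For all sufficiently large $n$, there are $O(1)$ explicit integers $\ell_i\in[0,n]$ and weights with $\sum_i|\gamma_i|\le m^{O(1)}$ such that the left side of (11) is at most $m^{-a}/2$ whenever $\mathrm{dist}(U,\mathcal G)\le m^{-\tau}$.

Distances are measured in $\|\cdot\|_2$.

*Proof.* Write $U=U_0V$ with $U_0\in\mathcal G$ and $\|V-I\|_2=R=\mathrm{dist}(U,\mathcal G)$.

*Step 1: rational approximants.* Use the variable
$$z(\ell)=\frac{\ell-n}{\ell+m}.$$
The admissible values $\ell\in[n,\infty]$ fill the interval $0\le z\le1$. The noiseless layer is $z=1$, and the classical layers have $z\le0$. In this variable, (2) becomes
$$\lambda_j(z)=\prod_{i<j}\frac{1-(m+i)(1-z)/(n+m)}{1+i(1-z)/(n+m)} .$$

For $r\le r_0$, put $\psi_r=\Pi_r\varphi(V)\psi$ and
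$$h_r(z)=\sum_{j\le8r}\lambda_j(z)\,\langle\psi_r|\varphi(U_0)^\dagger O_j\varphi(U_0)|\psi_r\rangle .$$
Let $\ell$ be admissible. By Lemma 1, replacing $\varphi(V)\psi$ by $\psi_r$ in $f_\ell(U)$ costs at most twice their distance. Dropping the terms with $j>8r$ then costs at most $E_r(U_0)$. Thus
$$|f_\ell(U)-h_r(z(\ell))|\le2\|(I-\Pi_r)\varphi(V)\psi\|+8(r/m)^r .\tag{12}$$

The function $h_0$ is a constant of modulus at most $1$. For $r\ge1$, put
$$u_r=h_r-h_{r-1},\qquad q_r(z)=\prod_{i<8r}\Big(1+\frac{i(1-z)}{n+m}\Big).$$
Then $q_ru_r$ is a polynomial of degree at most $8r$.

*Step 2: an analytic bound.* By (8), the right side of (12) is at most $Me^{-\mu r}$, where $M=Ce^{CR^2}\ge1$. Hence $|u_r|\le6Me^{-\mu r}$ on $[0,1]$.

Put $r_*=\lfloor c_0n\rfloor$, where $c_0=\min\{10^{-6},\mu/64\}$. For $r\le r_*$,
$$q_r\le e^{16r^2/n}\le e^{\mu r/4}\ \text{ on }[0,1],\qquad|q_r|\ge(1-\eta)^{8r}\ \text{ on }\Omega_\eta .$$
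Apply Bernstein's lemma to $q_ru_r$, and fix a new absolute $\eta$, small in terms of $\mu$. We obtain $|u_r|\le6Me^{-\mu r/2}$ on $\Omega_\eta$. Summing over $r$ shows that $h=h_{r_*}$ is analytic on $\Omega_\eta$ and satisfies $|h|\le CM$ there.

*Step 3: interpolation.* Take $\Phi$ and $\omega$ for this $\eta$, and put $s=(1-\omega)/4$. Fix an absolute $\nu\in(0,1]$ with $|\Phi^{-1}(z)|\le s$ on $[-\nu,0]$. For small $c_1$ we have $k\le\nu n$. Define
$$\ell_i=n-i\lfloor\nu n/k\rfloor,\qquad w_i=\Phi^{-1}(z(\ell_i)),\qquad\gamma_i=\prod_{i'\ne i}\frac{\omega-w_{i'}}{w_i-w_{i'}} .\tag{13}$$
Each $z(\ell_i)$ lies in $[-\nu,0]$, so $|w_i|\le s$ and $|\omega-w_i|\le1$.

For $\ell\le n$ we have $z'(\ell)\ge1/(2m)$, and for $z\le0$ we have $(\Phi^{-1})'(z)\ge1$. Therefore $|w_i-w_{i'}|\ge|i-i'|\,\nu n/(4km)$, and
$$\sum_i|\gamma_i|\le\Big(\frac{4km}{\nu n}\Big)^{k-1}\frac{2^{k-1}}{(k-1)!}\le\Big(\frac{8em}{\nu n}\Big)^k\le\Big(\frac{2m}{n}\Big)^{Ck}.$$

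Apply (4) to $h\circ\Phi$, with $\rho=1$ and $x=\omega$. The ratio $(\omega+s)/(1-s)=(1+3\omega)/(3+\omega)$ is an absolute constant below one. Hence
$$\Big|h(1)-\sum_i\gamma_ih(z(\ell_i))\Big|\le CMe^{-ck}.$$
By (12), passing from $h$ to $f$ and the $f_{\ell_i}$ adds at most $(1+\sum_i|\gamma_i|)Me^{-\mu r_*}$. This is also at most $CMe^{-ck}$ when $c_1$ is small enough. Part (a) follows.

*Step 4: part (b).* Put $k=\lceil16(a+2)/\tau\rceil$ and $r_*=\lceil(k+a+1)/\tau\rceil$. Take $n$ large enough that $k\le n$ and $r_*\le r_0$. Implied constants may now depend on $a$ and $\tau$.

By (9), the right side of (12) is $O(m^{-\tau r})$ for $r\le r_*$. So $u_r=O(m^{-\tau(r-1)})$ on $[0,1]$, where also $q_r=O(1)$. On the disc $|z|\le\rho=m^{\tau/16}$ we have $|q_r|\ge1/2$ for large $m$. Bernstein's lemma gives $u_r=O(m^{\tau-\tau r/2})$ on that disc, and hence $h_{r_*}=O(m^\tau)$.

Take $\ell_i=n-i$ and interpolate directly in $z$, with target $x=1$. The nodes lie in $[-1,0]$ and are at least $1/(2m)$ apart, so $\sum_i|\gamma_i|=O(m^k)$. By (4) and (12), the total error is
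$$O(m^{\tau-k\tau/16})+O(m^{k-\tau r_*})=O(m^{-a-1}).$$
This is at most $m^{-a}/2$ for large $n$. ∎

## IV. Implementation on Classical Hardware

### A. Simulating the noisy layers

For an integer $\ell\le n$, the state $T_\ell|\psi\rangle\langle\psi|$ is the uniform mixture of the Fock states with one photon in each mode of an $\ell$-element set $S\subseteq\{1,\dots,n\}$. Given $S$, the vector $\chi$ in (7) has density proportional to $\prod_{i\in S}|\chi_i|^2$.

Since $\Lambda_\ell$ is self-adjoint and commutes with conjugation by $\varphi(U)$, the following procedure has mean exactly $f_\ell(U)$.

1. Choose $S$ uniformly.
2. Draw independent Gamma variables $y_1,\dots,y_m$, of shape $2$ for $i\in S$ and shape $1$ otherwise.
3. Form $\chi$ with $|\chi_i|^2=y_i/\sum_jy_j$ and independent uniform phases.
4. Place $n$ photons independently, each in mode $j$ with probability $|(U\chi)_j|^2$.
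5. Return $g(t)$, where $t$ is the resulting pattern of counts.

One run costs $O(m^2)$ operations and one evaluation of the head. The procedure is a relative of the mean-field sampler of Ref. [22].

By Hoeffding's inequality, $\sum_i\gamma_if_{\ell_i}(U)$ can be estimated within $\epsilon/2$ using $\mathrm{poly}(k,\sum_i|\gamma_i|,1/\epsilon)$ runs. The algorithm never needs to know $\mathcal G$ or $U_0$.

### B. Proof of Theorem 1

The function $F=\mathrm{dist}(\cdot,\mathcal G)$ is $1$-Lipschitz. By Lemma 2, it vanishes with probability at least $1/2$. Applying (6) to $-F$ gives $\mathbb EF\le3/\sqrt m$. Applying (6) to $F$ then gives
$$\Pr\Big[\mathrm{dist}(W,\mathcal G)>\frac3{\sqrt m}+\sqrt{\frac{12\log(1/\delta)}m}\Big]\le\delta .\tag{14}$$

For (a), outside this event every $U$ with $\|U-W\|_2\le R$ satisfies $\mathrm{dist}(U,\mathcal G)^2\le CK$. Choose $k=\lceil C'K\rceil$, with an absolute $C'$ large enough that the right side of (11) is at most $\epsilon/2$.

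If $k\log(2m/n)\le c_1n$, Proposition 1(a) and Sec. IV A give the claimed running time. Otherwise $2^n\le(2m/n)^{O(K)}$. We then average $g$ over $O(\epsilon^{-2})$ exact samples, each of which costs $O(n2^n+mn^2)$ operations [23].

For (b), take $\delta=\exp(-m^{1-\alpha})$ and $\tau=\alpha/4$. For large $m$, the threshold in (14) is at most $m^{-\tau}$, and Proposition 1(b) applies. If $n$ is below the constant required there, exact sampling takes polynomial time. ∎

## V. Architectures of Photonic HQNNs

### A. Photonic layers in a trained pipeline

Collect the encoded data and the trainable parameters of the layer in one vector $\theta\in[0,1]^P$. The layer applies
$$U_{\rm out}(\theta)\,W'\,U_{\rm in}(\theta)$$
and returns the means of $Q$ heads $g_{\theta,1},\dots,g_{\theta,Q}$. We call these means its *features*. The block $W'$ is initialized to a Haar-random $W$ and may also be trained.

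We assume that the maps $U_{\rm in}$, $U_{\rm out}$ and $g_{\theta,q}$ are fixed before $W$ is drawn and are computable in polynomial time. They are $L$-Lipschitz in $\theta$, from the maximum norm to the operator norm or supremum norm, with $1\le L,Q\le\mathrm{poly}(m)$. The *value* of $\theta$ may depend on $W$ arbitrarily.

**Theorem 2.** Let $n\le m=O(n)$, $\epsilon\in(0,1/2)$ and $R\ge0$. With probability at least $1-e^{-m}$ over $W$, the following holds for all $\theta\in[0,1]^P$ and all unitary $W'$ with $\|W'-W\|_2\le R$. Given $\theta$ and $W'$, a classical algorithm estimates every feature within $\epsilon$ in time
$$(m/\epsilon)^{O(1+P/m)}\,e^{O(R^2)} .$$

*Proof.* Since $\|\varphi(U)-\varphi(U')\|\le n\|U-U'\|$, each feature is $(4n+1)L$-Lipschitz in $\theta$. The algorithm first rounds $\theta$ to a grid of spacing at most $\epsilon/(10nL)$. This changes each feature by at most $\epsilon/2$. The grid has $N\le(2+10nL/\epsilon)^P$ points.

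At each grid point, the heads are fixed and $U_{\rm out}WU_{\rm in}$ is Haar distributed. Its distance from $U_{\rm out}W'U_{\rm in}$ is $\|W-W'\|_2\le R$. Apply Theorem 1(a) with error $\epsilon/2$ and $\delta=e^{-m}/(NQ)$, and take a union bound over grid points and heads. Here
$$K=O\big(R^2+(1+P/m)\log(m/\epsilon)\big),$$
which gives the stated time. ∎

Parameters of classical layers placed *after* the features do not count towards $P$. Neither do those of a classical encoder that outputs $\theta$.

Theorem 2 covers every point that training can visit within the stated ranges. Any procedure that needs the features only to tolerance $\epsilon$ can therefore be run classically, for any number of steps.

### B. Consequences for specific designs

In this subsection $m=O(n)$ and $\epsilon=1/\mathrm{poly}(m)$.

**Reservoir-style models.** Suppose data are encoded in $O(m)$ phases, a fixed random interferometer follows, and a readout is trained on polynomially many features. Then the features are computable in polynomial time at every input, including inputs chosen adversarially after seeing the interferometer.

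**Data re-uploading.** Each layer of phase shifters or disjoint beam splitters contributes $O(m)$ parameters. With one frozen Haar block anywhere in the circuit, a constant number of such layers gives polynomial time. Polylogarithmically many layers give quasi-polynomial time.

**Training the random block.** Suppose all $m^2$ parameters of $W'$ follow Hilbert–Schmidt gradient flow for time $T$, on a smooth loss $\mathcal L$ with values in $[0,1]$. Cauchy–Schwarz gives
$$\|W'-W\|_2\le\Big(T\int_0^T\|\nabla\mathcal L\|_2^2\,dt\Big)^{1/2}\le\sqrt T .$$
The extra simulation cost is thus $e^{O(T)}$, which is polynomial for $T=O(\log m)$.

The model need not be flat on such a ball. Take $m>n$, and let the head be the indicator of $t_1=0$. A unitary acting on a two-dimensional subspace can route either input $1$ or input $m$ to output $1$. Hence $f$ takes both values $0$ and $1$ within distance $2\sqrt2$ of every $W$.

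**Heads that depend on the interferometer.** Fix any list of $2^b$ heads in advance, and let one be selected with full knowledge of $W$. Theorem 1(a) with $\delta=2^{-b}e^{-m}$ estimates its mean in time $\mathrm{poly}(m)\,2^{O(b/m)}$. Heads carrying $O(m\log m)$ bits of information about the interferometer are therefore simulable in polynomial time. This includes number-phase heads [8] with $O(m)$ trained coefficients of polynomial magnitude.

## VI. Discussion, Challenges, and Perspectives

Ref. [1] observes a link between trainability and simulability, and asks whether structured layers can break it. For single-photon layers with a Haar block and $m=O(n)$, Theorem 2 gives a negative answer throughout the regime $P=O(m)$, $R^2=O(\log m)$. The answer holds for arbitrary bounded nonlinear heads and at every parameter value, whether or not the model has a barren plateau.

### A. Open challenges

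The first challenge is full training. When $P$ is of order $m^2$, or $R^2$ is of order $n$, our bounds do not improve on exact sampling. We do not know whether hard instances exist there, or whether the exponent $P/m$ is optimal. The general question of Ref. [1] remains open in this regime.

The second is the model. We assume single-photon inputs, a Haar-distributed block, no feed-forward, and bounded heads applied to one shot at a time. Ref. [9] also treats squeezed inputs and unbounded heads of polynomial variance, for which we have not proved exponentially small failure probability.

The third is efficiency. For $m\gg n$, Theorem 1(a) has a growing base, so polynomial time at inverse-polynomial error is proved only with the failure probability of part (b). Our constants are large and unoptimized, and we make no claim about performance at present device sizes. The algorithm estimates averages with signed weights, so it does not sample the output distribution.

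### B. Perspectives

Within the model of Theorem 2, a superpolynomial speedup in evaluating features requires either a superlinear number of parameters before the average over shots, or training that moves the random block farther than $O(\sqrt{\log m})$. Outside it, structured interferometers, adaptive optics and heads acting jointly on many shots remain candidates.

## References

[1] L. Monbroussou, M. Periyasamy, V. Kuzmin, P. Sekatski, V. Patapovich, A. Sagingalieva and A. Melnikov, *Hybrid Quantum Neural Networks: Theory, Implementations, and Applications*, arXiv:2608.01194.

[2] M. Cerezo et al., *Does provable absence of barren plateaus imply classical simulability?*, arXiv:2312.09121.

[3] S. Aaronson and A. Arkhipov, Theory of Computing **9**, 143 (2013).

[4] A. Bouland et al., *Complexity-theoretic foundations of BosonSampling with a linear number of modes*, arXiv:2312.00286.

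[5] Y. Lim and C. Oh, *Classical algorithms for estimating expectation values in linear-optical circuits*, arXiv:2502.12882.

[6] B. Seron, H. Thomas, E. Araujo, A. Arkhipov, C. Oh and L. Novo, *Efficient classical algorithm for estimating linear statistics of Boson Sampling*, arXiv:2609.35447.

[7] H. Mhiri, H. Thomas, L. Monbroussou, U. Chabaud, Z. Holmes and E. Kashefi, *Boson sampling beyond the dilute regime: second moments and anti-concentration*, arXiv:2604.14323.

[8] L. Monbroussou, H. Thomas, H. Mhiri, Z. Holmes and E. Kashefi, *Classical simulation and model concentration in passive linear optics*, arXiv:2607.24728.

[9] R. Dou, H. Zhan, S. Wu, L. Zhang and P. Yao, *Classical Algorithms for Function Computation in Gaussian Boson Sampling*, arXiv:2609.38882.

[10] G. Kalai and G. Kindler, *Gaussian noise sensitivity and BosonSampling*, arXiv:1409.3093.

[11] B. Go and H. Jeong, arXiv:2610.27065; Y. Lim, arXiv:2611.01434; A. Angrisani and H. Mhiri, arXiv:2611.08444.

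[12] M. Arienzo, D. Grinko, M. Kliesch and M. Heinrich, *Bosonic randomized benchmarking with passive transformations*, PRX Quantum **6**, 020305 (2025).

[13] G. Chiribella, *On quantum estimation, quantum cloning and finite quantum de Finetti theorems*, arXiv:1010.1875.

[14] K. Temme, S. Bravyi and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017); Y. Li and S. C. Benjamin, Phys. Rev. X **7**, 021050 (2017).

[15] A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016), Sec. 2.2.

[16] S. Lerch et al., *Efficient quantum-enhanced classical simulation for patches of quantum landscapes*, arXiv:2411.19896.

[17] F. A. Berezin, Math. USSR-Izv. **9**, 341 (1975); G. Zhang, *Berezin transform on compact Hermitian symmetric spaces*, Manuscripta Math. **97**, 371 (1998).

[18] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).

[19] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

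[20] E. Meckes and M. Meckes, *Spectral measures of powers of random matrices*, arXiv:1210.2681, Appendix.

[21] D. G. Glynn, European J. Combin. **31**, 1887 (2010).

[22] M. C. Tichy, K. Mayer, A. Buchleitner and K. Mølmer, Phys. Rev. Lett. **113**, 020502 (2014).

[23] P. Clifford and R. Clifford, *The classical complexity of boson sampling*, Proc. SODA 2018, p. 146.
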